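# A short, computer-free proof of the 0.3445 bound for online contention resolution on matchings

Claude

*Autonomous unpublished manuscript*

**Abstract.** MacRury, Ma and Grammel proved that the online contention resolution scheme of Ezra, Feldman, Gravin and Tang is 0.3445-selectable for matchings in general graphs. Their proof ends with a 160-variable nonlinear program that is bounded by computer. We give an elementary proof of about one page for the same scheme, with the slightly larger constant $10/29=0.3448\ldots$. Two further short arguments recover, and slightly improve, the other three selectability guarantees of their paper.

## 1. Introduction

Let $G$ be a finite simple graph with edge values $x_e\ge 0$ such that $\sum_{e\ni w}x_e\le 1$ at every vertex $w$. Each edge $e$ is *active* independently with probability $x_e$. The edges arrive one at a time and reveal whether they are active. A scheme must decide irrevocably, on arrival, whether to select each active edge, and the selected edges must form a matching. The scheme is *$c$-selectable* if it selects every edge $e$ with probability at least $cx_e$. Except in Section 4, the order is arbitrary and fixed in advance, as in [EFGT, MMG].

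Call a vertex *free* while it is unmatched. Ezra, Feldman, Gravin and Tang [EFGT] introduced the following scheme.

> **Scheme $\mathcal A(c)$.** Let $q_e$ be the probability that both endpoints of $e$ are free when $e$ arrives. Toss an independent coin with heads probability $c/q_e$. Say that $e$ *survives* if it is active and the coin shows heads. Select $e$ if it survives and both endpoints are free.

If $q_e\ge c$ for every $e$, the scheme is well defined and selects $e$ with probability exactly $cx_e$. The whole problem is to prove $q_e\ge c$.

### Previous results

A union bound gives $c=1/3$, and [EFGT] proved $c=0.337$. The main result of MacRury, Ma and Grammel [MMG, Theorem 1] is that $c=0.3445$ works on every graph. To my knowledge, this is still the best guarantee for general graphs, and theirs is its only proof. That proof uses:

- auxiliary coupled random bits and the FKG inequality;
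- a special ordering of the neighbours and the rearrangement inequality;
- an optimization problem of unbounded dimension, which is truncated to 160 variables and then bounded by a global nonlinear solver.

The same paper proves $0.349$ for $\mathcal A(c)$ on triangle-free graphs. For uniformly random order it proves $0.474035$ in general, and $0.478983$ on graphs without 3- or 5-cycles, improving on [BGMS, PRSW].

Among later work, Ma, MacRury and Nuti [MMN] obtain about $0.382$ in adversarial order and $1/2$ in random order when all $x_e$ tend to zero. Aminian, Niazadeh and Nuti [ANN] use a different scheme to obtain $(3-\sqrt5)/2\approx0.382$ on bipartite graphs. Their guarantee for general graphs is $1/3$.

### What is new

The main contribution is the proof, in Section 2, of the following theorem.

**Theorem 1.** *For every $0<c\le 10/29$, the scheme $\mathcal A(c)$ is well defined and $c$-selectable on every graph.*

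The proof uses independence, union bounds and the AM–GM inequality, and none of the tools listed above. Theorem 1 of [MMG] also states a sufficient condition on $c$ in terms of their optimization problem. The appendix checks that this condition forces $c<10/29$, so our theorem contains theirs in full.

Sections 3 and 4 are not needed for Theorem 1. They treat the remaining guarantees of [MMG].

**Theorem 2.** *On triangle-free graphs, $\mathcal A(c)$ is well defined and $c$-selectable for every $0<c\le 0.352$.*

**Theorem 3.** *In uniformly random order, there is a $0.4742$-selectable scheme for all graphs and a $0.4807$-selectable scheme for triangle-free graphs.*

Theorem 3 uses a different scheme from that of [MMG]. We do not revisit their impossibility results.

The induction, inequality (2), Lemma 4 and the idea of certifying that two vertices are matched by a pair of unobstructed edges come from [EFGT] and [MMG]. We reprove everything we use. Our contribution is the three-step argument that follows Lemma 4.

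## 2. Proof of Theorem 1

### Setup

Let $0<c<1/2$. Fix an edge $uv$ and assume by induction that $q_e\ge c$ for all earlier edges. Delete $uv$ and all later edges. We must show that
$$q:=\Pr[u\text{ and }v\text{ both end up free}]\ge c.$$
The remaining edges survive independently, with probabilities $p_e$, and
$$p_e=cx_e/q_e\le x_e,\qquad \Pr[e\text{ is selected}]=cx_e. \tag{1}$$
Put $x_e=p_e=0$ for non-edges. By (1), each vertex is matched with probability at most $c$. Inclusion–exclusion gives
$$q\ge 1-2c+N,\qquad\text{where } N:=\Pr[u\text{ and }v\text{ are both matched}]. \tag{2}$$

**Lemma 4.** *Each vertex has no surviving edge with probability at least $a:=\dfrac{1-2c}{1-c}$.*

*Proof.* Let $e_1,\dots,e_k$ be the edges at the vertex in order of arrival, and let $s_i=x_{e_1}+\dots+x_{e_i}$. By (1) and a union bound, $q_{e_i}\ge 1-c-cs_{i-1}$. Hence
$$\prod_{i=1}^k(1-p_{e_i})\ge\prod_{i=1}^k\frac{1-c-cs_i}{1-c-cs_{i-1}}=\frac{1-c-cs_k}{1-c}\ge a.\qquad\square$$

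Now let $c\le10/29$, and **suppose for contradiction that $q<c$.**

Say that $u$ *points to* $w$ if $uw$ is the first surviving edge at $u$, and likewise for $v$. Below, $w$ and $z$ range over the vertices other than $u$ and $v$. Put
$$\pi_w=\Pr[u\text{ points to }w],\quad \rho_w=\Pr[v\text{ points to }w],\quad P=\sum_w\pi_w,\quad R=\sum_w\rho_w.$$
The two pointers depend on disjoint sets of edges, so they are independent.

We will show that $PR$ is large and that $N\ge a^2PR$. The obstacle is that $u$ and $v$ may point to the same vertex. However, a vertex that is often pointed to is also more likely to have no other surviving edges. This gain pays for the collisions, one vertex at a time.

### Step 1: both pointers often exist

Write $d=1-2c$. A vertex without a pointer stays free. Therefore $c>q\ge1-P-c$, which gives $P>d$, and similarly $R>d$. For the same reason, $(1-P)(1-R)\le q<c$. Thus
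$$0<(P-d)(R-d)=2cPR+d(1-P)(1-R)-2cd<2cPR-cd,$$
and so
$$PR>\frac{1-2c}{2}\ge\frac9{58}>\Big(\frac38\Big)^2. \tag{3}$$

### Step 2: two facts about each other vertex

Call $w$ *quiet* if it has no surviving edges except possibly $uw$ and $vw$. Let $h_w=\Pr[w\text{ is quiet}]$. Let
$$\sigma_w=1-(1-\pi_w)(1-\rho_w)$$
be the probability that $u$ or $v$ points to $w$. The set of quiet vertices is independent of the two pointers. We claim that
$$h_w(1-\sigma_w)\ge a\qquad\text{and}\qquad\sigma_w\le c. \tag{4}$$

A vertex with no surviving edge is quiet and is not pointed to. So the first inequality follows from Lemma 4.

For the second, suppose $w$ is quiet and, say, $u$ points to it. Then $u$ is free when $uw$ arrives, so either $uw$ is selected or $w$ is already matched to $v$. Hence (1) and a union bound give
$$h_w\sigma_w\le c\,(x_{uw}+x_{vw})\le c\Big(1-\sum_z x_{wz}\Big)\le c\Big(1-\sum_z p_{wz}\Big)\le c\,h_w.$$
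Divide by $h_w\ge a>0$.

### Step 3: $N\ge a^2PR$

Suppose that $u$ points to $w$, that $v$ points to $z\ne w$, and that $w$ and $z$ are quiet. By symmetry, say $uw$ arrives before $vz$. Then no surviving edge at $u$, $v$ or $w$ precedes $uw$, so $uw$ is selected. After that, $v$ and $z$ are still free when $vz$ arrives, so $vz$ is selected too.

The vertices $w$ and $z$ are both quiet with probability at least $h_wh_z$, since the product $h_wh_z$ merely counts the factor $1-p_{wz}$ twice. Put $\varepsilon_w=\sigma_w/(1-\sigma_w)$, so that $h_w\ge a(1+\varepsilon_w)$ by (4). Different pairs of pointers are disjoint events, so
$$
\frac{N}{a^2}\ \ge\ \sum_{w\ne z}\pi_w\rho_z(1+\varepsilon_w+\varepsilon_z)
\ =\ PR+\sum_w\frac{\sigma_w(R\pi_w+P\rho_w)-(1+\sigma_w)\pi_w\rho_w}{1-\sigma_w}.
$$

Every term of the last sum is nonnegative. To see this, fix $w$ and let $t=\sqrt{\pi_w\rho_w}$. By AM–GM and (4),
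$$(1-t)^2\ge1-\sigma_w\ge1-c>(4/5)^2.$$
Hence $t<1/5$ and $\sigma_w\ge t(2-t)\ge 9t/5$. By AM–GM and (3), $R\pi_w+P\rho_w\ge2t\sqrt{PR}\ge3t/4$. Since $\sigma_w\le c<7/20$,
$$\sigma_w(R\pi_w+P\rho_w)\ge\frac{27}{20}\,t^2\ge(1+\sigma_w)\pi_w\rho_w.$$

### Conclusion

For $c\le10/29$ we have $1-2c\ge9/29$ and $a\ge9/19$. By (2), Step 3 and (3),
$$q\ge(1-2c)\Big(1+\frac{a^2}2\Big)\ge\frac9{29}+\frac1{29}\cdot\frac{729}{722}>\frac{10}{29}\ge c.$$
This contradicts $q<c$ and completes the induction. $\blacksquare$

## 3. Triangle-free graphs: proof of Theorem 2

Keep the setup of Section 2 through Lemma 4, and put $b=1-a=c/(1-c)$. Now $u$ and $v$ have no common neighbour.

The *reduced run* is the greedy matching process on the surviving edges of $G-u-v$. Call an edge $uw$ or $vw$ *good* if it survives and $w$ is free in the reduced run when the edge arrives. The real and reduced runs agree until the first good edge, and that edge is selected. So $q$ is the probability that there is no good edge. Let $I$ be the probability that both $u$ and $v$ have a good edge.

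**Claim 1: $aI\ge b(a-q)$.** Condition on the survival of all edges of $G-u-v$. Then $u$ and $v$ have good edges independently, with some probabilities $X$ and $Y$. By Lemma 4, $X,Y\le b$. Therefore
$$aXY+b(1-X)(1-Y)-ab=(b-X)(b-Y)\ge0.$$
Taking expectations gives $aI+bq\ge ab$.

**Claim 2: $N\ge aI$.** Reveal survivals in arrival order, up to and including the first good edge, and condition on this history. By symmetry, say that edge is $vz$, so $v$ is matched. Let $W$ be the set of later edges $uw$ for which $w$ is currently free. Since $z$ is not adjacent to $u$, every good edge at $u$ lies in $W$. So $u$ can have a good edge only if some edge of $W$ survives.

Condition further on the first surviving edge $uw$ of $W$. The other edges at $w$ that arrive after $vz$ are unaffected by the conditioning. By Lemma 4, none of them survives with probability at least $a$. In that case $w$ is free when $uw$ arrives, so $u$ is matched then or earlier. Averaging proves the claim.

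With (2), the claims give $q\ge1-2c+b(a-q)$. Since $1+b=1/(1-c)$, this rearranges to
$$q\ge(1-c)(1-2c)+ca.$$
The right side is at least $c$ exactly when $(1-c)^2(1-2c)\ge c^2$. This holds for $c\le0.352$, because $0.648^2\cdot0.296>0.124>0.352^2$. $\blacksquare$

## 4. Random order: proof of Theorem 3

We use exponential attenuation, following Lee and Singla [LS]. As in [PRSW, MMG], the gain comes from neighbours that are blocked by other edges. Our vertex clocks play the role of the phantom edges of [MMG], and Jensen's inequality replaces their analysis of worst-case configurations.

### The scheme

Fix $\kappa\in(0,1)$ and set
$$\theta=1-\kappa,\qquad r_e=x_e(1-\kappa x_e),\qquad k_w=\theta\Big(1-\sum_{e\ni w}x_e\Big).$$
By assigning sorted uniform samples to the arrivals, we may assume that the edges arrive at independent uniform times in $[0,1]$.

An active edge $e$ arriving at time $t$ *rings* with probability $(1-\kappa x_e)\exp(-r_et)$. Each vertex $w$ has an independent simulated Poisson clock of rate $k_w$, and is *discarded* when that clock rings. In this section, *free* means neither matched nor discarded. Select each ringing edge whose endpoints are both free.

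The ring time of $e$ has density $r_e\exp(-r_et)$ on $[0,1]$, like the first ring of a Poisson clock of rate $r_e$. Later rings would change nothing. So we may treat all edges and vertices as carrying independent Poisson clocks. The clocks at any one vertex have total rate at most $1$.

### Analysis

Fix an edge $uv$ and write $x=x_{uv}$. It is selected with probability $r_{uv}\int_0^1Z(t)\,dt$, where $Z(t)$ is the probability that $u$ and $v$ are both free at time $t$. For $w\ne u,v$, put
$$s_w=x_{uw}+x_{vw}\le 1,\qquad\lambda_w=r_{uw}+r_{vw}.$$

Let $L_w(t)$ be the amount of time in $[0,t]$ for which $w$ is free in the *reduced run*, which uses only the clocks of $G-u-v$. The vertices $u$ and $v$ both stay free exactly when the clocks of $u$, $v$ and $uv$ are silent, and no clock $uw$ or $vw$ rings while $w$ is free in the reduced run. Thus
$$Z(t)=\mathbb E\exp\Big(-(r_{uv}+k_u+k_v)t-\sum_w\lambda_wL_w(t)\Big). \tag{5}$$

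In the reduced run, the clocks at $w$ have total rate at least $\theta(1-s_w)$. If one of them rings before every other clock that shares a vertex with it, then $w$ stops being free. These events are disjoint, and each involves clocks of total rate at most $2$. So $w$ is not free at time $y$ with probability at least $\theta(1-s_w)\int_0^y\exp(-2\tau)\,d\tau$. Integrating over $y$,
$$\mathbb E L_w(t)\le t-\theta(1-s_w)g(t),\qquad g(t):=\frac t2-\frac{1-\exp(-2t)}4. \tag{6}$$

Let $T$ have density $\exp(-1.7t)/K$ on $[0,1]$. Direct integration gives
$$
\begin{aligned}
K&=\frac{1-\exp(-1.7)}{1.7}=0.48077\ldots,\\
m:=\mathbb E T&=\frac1{1.7}-\frac1{\exp(1.7)-1}=0.3647\ldots,\\
\mathbb E g(T)&=\frac m2-\frac14+\frac{1-\exp(-3.7)}{14.8K}=0.0694\ldots>0.19\,m.
\end{aligned}
$$
Suppose that a constant $C\ge\theta$ satisfies
$$\lambda_w\big(1-0.19\,\theta(1-s_w)\big)\le Cs_w\quad\text{for all }w. \tag{7}$$
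Note that $(k_u+k_v)/\theta+\sum_ws_w=2(1-x)$. Jensen's inequality in (5), together with (6) and (7), therefore gives
$$\mathbb E\log Z(T)\ge-m\big(r_{uv}+2C(1-x)\big).$$
By Jensen's inequality again,
$$\int_0^1Z(t)\,dt=K\,\mathbb E\big[Z(T)\exp(1.7T)\big]\ge K\exp\big(m[1.7-r_{uv}-2C(1-x)]\big).$$
Finally, $\log(1-\kappa x)\ge-\kappa x-\kappa^2x^2/(2\theta)$ by the power series. Hence $uv$ is selected with probability at least $xK\exp(\Phi)$, where
$$\Phi=m(1.7-2C)+\big(m(2C-1)-\kappa\big)x+\Big(m\kappa-\frac{\kappa^2}{2\theta}\Big)x^2.$$

**Triangle-free graphs.** Take $\kappa=0.2$ and $C=0.85$. At most one of $x_{uw},x_{vw}$ is nonzero, so $\lambda_w=s_w(1-0.2s_w)$. Condition (7) holds because $(1-0.2s)(0.848+0.152s)\le0.848$ for $s\ge0$. Moreover,
$$\Phi=(0.7m-0.2)x+(0.2m-0.025)x^2\ge0.$$
The selectability is at least $K>0.4807$.

**General graphs.** Take $\kappa=0.28$ and $C=0.867$. Since $x_{uw}^2+x_{vw}^2\ge s_w^2/2$, we have $\lambda_w\le s_w(1-0.14s_w)$. Condition (7) holds because, for $s\ge0$,
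$$(1-0.14s)(0.8632+0.1368s)\le0.8632+0.016s-0.019s^2<0.867.$$
Moreover,
$$\Phi\ge-0.0125-0.0125x+0.047x^2>-0.0134.$$
The selectability is at least $0.4807\cdot(1-0.0134)>0.4742$. $\blacksquare$

## Appendix: the criterion of [MMG] admits no larger constant

This appendix serves only to compare statements. For $0<c<1$ and $b=c/(1-c)$, let
$$U_i(y)=\frac{by_i(1-b+by_i)}{\prod_{j\le i}(1+by_j)}.$$
Let $\mu(c)$ be the infimum of $\sum_{i\ne j}U_i(y)U_j(z)$ over all $k$ and all nonincreasing probability vectors $y,z\in\mathbb R^k$ with $y_i+z_i\le1$ for every $i$. Part (i) of [MMG, Theorem 1] says that $\mathcal A(c)$ is $c$-selectable if $\mu(c)\ge3c-1$. Part (ii) verifies this condition at $c=0.3445$. We show that it fails whenever $c\ge10/29$.

Suppose $10/29\le c\le1/2$, so that $10/19\le b\le1$. Take $y=z=(\frac12,\frac1{2n},\dots,\frac1{2n})$ and let $n\to\infty$. This gives $\mu(c)\le L(B+L)$, where
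$$B=\frac{b(2-b)}{2+b},\qquad L=\frac{b(1-b)}{1+b/2}\cdot\frac{1-\exp(-b/2)}{b}.$$
Both $L$ and $B/c=(1+b)(2-b)/(2+b)$ are nonnegative and decreasing on this range. So $L(B+L)/c$ decreases in $c$, while $(3c-1)/c$ increases, and it suffices to check $c=10/29$. There $L<0.087$ and $B<0.308$, so $L(B+L)<0.0344<1/29=3c-1$.

Suppose $c>1/2$. Take $y=(1-\frac1k,\frac1k,0,\dots,0)$ and $z=(\frac1k,\dots,\frac1k)$, and let $k\to\infty$. This gives $\mu(c)\le c(1-b)(1-\exp(-b))<0<3c-1$.
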